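\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On Schinzel's Problem for Every Denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schinzel conjectured that $a/n$ is a sum of three unit fractions whenever $n$ is large in terms of $a$. We prove that, for all $n>a\ge3$ without exception,
$$O(\log\log(a\log n))$$
unit fractions suffice. This is deduced from a second theorem: if $\tau(n)\ge(\log n)^{\eps}$, then $O_\eps(1+\log a/\log\tau(n))$ unit fractions suffice. In particular Schinzel's conjecture holds, with a constant in place of three, for every $n$ such that $[n,n+(\log n)^A]$ contains an integer with at least $(\log n)^\eps$ divisors. The proofs rest on the additive growth of the set of divisors of an arbitrary integer and on a one-sided form of Thue's lemma.
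\end{abstract}
\maketitle

\section{Introduction}\label{s1}
\noindent For positive integers $a$ and $n$, let $\ell(a/n)$ be the least $k$ for which the equation
\begin{equation}\label{e1.1}
\frac an=\frac1{x_1}+\cdots+\frac1{x_k}
\end{equation}
is soluble in positive integers. When $a<n$ and $k\ge3$, a theorem of Takenouchi (see \cite[Theorem 8]{BD}) allows one to take the $x_i$ distinct. The exceptional set for \eqref{e1.1} and its counting function are
$$\E_{a,k}=\{n>a:\ell(a/n)>k\},\qquad E_{a,k}(N)=\#\{n\in\E_{a,k}:n\le N\}.$$
Huang and Vaughan \cite{HV} obtained an asymptotic formula for $E_{a,2}(N)$ by describing the prime factors of the exceptional $n$. Erd\H os and Straus conjectured that $\E_{4,3}$ is empty, and Schinzel (see \cite{Si}) that $\E_{a,3}$ is finite for every $a$.

Sieve methods show that exceptions are rare. In 1970, Vaughan \cite{Va} proved that
$$E_{a,3}(N)\ll_aN\exp\big(-c_a(\log N)^{2/3}\big).$$
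Trybushnyi \cite{Tr} has recently replaced $2/3$ by $3/4$, and for $k$ terms Elsholtz \cite{El} has the exponent $1-1/(2^{k-1}-1)$. In the other direction, Pomerance and Weingartner \cite{PW} found members of $\E_{a,3}$ as large as $\exp(a^{1/3-o(1)})$.

These estimates say nothing about an individual $n$. Two general bounds are available for every $n>a$, namely the trivial $\ell(a/n)\le a$ and
\begin{equation}\label{e1.2}
\ell(a/n)\ll\log\log n.
\end{equation}
The second was conjectured by Erd\H os \cite{Er} in 1950. After work of Vose \cite{Vo} it was proved in 2026 by OpenAI \cite{OA}, and Bloom and van Doorn \cite{BD} have simplified the proof. However \eqref{e1.2} gains nothing when $a$ is small compared with $n$, which is the situation of Schinzel's conjecture. Our first theorem lowers the dependence on the denominator by a whole logarithm.

\begin{thm}\label{t1.1}
For all integers $n>a\ge3$ we have
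$$\ell(a/n)\ll\log\log(a\log n).$$
\end{thm}

For example, $O(\log\log\log n)$ terms suffice whenever $a\le\log n$. Erd\H os \cite{Er} showed that $\ell(a/(a+1))\gg\log\log a$. Hence, for each fixed $A$, we obtain the exact order
$$\max_{a<n\le N}\ell(a/n)\asymp_A\log\log a\qquad\big(a+1\le N\le\exp\exp((\log a)^A)\big).$$

Behind Theorem \ref{t1.1} is the following result, which gives a bounded number of terms as soon as the denominator has a modest number of divisors. Nothing is assumed about the sizes or the residue classes of its prime factors.

\begin{thm}\label{t1.2}
Let $1\le a<n$.
\begin{enumerate}[(i)]
\item If $\eps>0$ and $\tau(n)\ge(\log n)^\eps$, then
$$\ell(a/n)\ll_\eps1+\frac{\log a}{\log\tau(n)}.$$
\item There is an absolute constant $C$ such that, if $a\ge3$ and $\tau(n)\ge(a\log n)^C$, then $\ell(a/n)\le4$.
\end{enumerate}
\end{thm}

The hypothesis of (i) holds for almost all $n$ when $\eps<\log2$. The bound in (i) has the right order when $n$ is a primorial and $a=n-1$. It is also enough that the divisors belong to a neighbour of $n$, so that the theorem applies to prime denominators.

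\begin{cor}\label{c1.3}
Given $\eps>0$ and $A\ge1$, there is a number $k=k(\eps,A)$ with the following property. If $a<n$, $a\le(\log n)^A$, and some integer in $[n,n+(\log n)^A]$ has at least $(\log n)^\eps$ divisors, then $\ell(a/n)\le k$.
\end{cor}

Suppose that for a single pair $\eps,A$ such an integer exists for all large $n$. Then Schinzel's conjecture holds for all $a$ and all $n\ge e^a$, with an absolute constant in place of $3$. A typical integer near $n$ has about $(\log n)^{\log2}$ divisors, so this is a mild supposition, but we are unable to prove it. We therefore fall short of a bound independent of $n$. In particular, for fixed $a$ Theorem \ref{t1.1} is eventually weaker than the trivial bound, and nothing new is proved here about $4/n$.

Our last theorem describes the exceptions which may remain. As in the binary case, their prime factors are severely restricted.

\begin{thm}\label{t1.4}
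There are absolute constants $C,c>0$ such that the following holds. Let $a\ge3$ and $k\ge C\log\log a$, and put $Y=\exp\exp(ck)$. Then every prime $p>a$ which divides a member of $\E_{a,k}$ is congruent to $1$ modulo every positive integer up to $Y$. Moreover, for all $N\ge1$,
$$E_{a,k}(N)\le N\exp\big(-\exp\exp(ck)\big).$$
\end{thm}

The example $n=a+1$ shows that the range of $k$ is best possible apart from the value of $C$.

Section \ref{s2} is elementary. After some preliminaries in \ref{s2.1}, we show in \ref{s2.2} that the sums of boundedly many divisors of $n$ outnumber any fixed power of $\tau(n)$. In \ref{s2.3} we cut $a/n$ into fractions with small numerators, the number of pieces being governed by $a$ and not by $n$. These are the two main new steps.

The analytic inputs are collected in Section \ref{s3}. There we write a multiple of a prime as a short sum of divisors, by counting coincidences modulo primes and applying a sum-product estimate. This idea comes from \cite{OA} and \cite{BD}, where it is applied to the divisors of an auxiliary smooth number. The use of digits and the greedy reduction are also taken from \cite{BD}. In our setting the divisors are those of the given $n$, and there may be far too few of them for that argument to apply directly. This is the reason for \ref{s2.2}.

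Theorem \ref{t1.2} is proved in Section \ref{s4}, and the other results are deduced in Section \ref{s5}. The bound \eqref{e1.2} is not assumed.

The letters $p$ and $q$ always stand for primes, $\tau(n)$ is the number of divisors of $n$, and $e(x)=e^{2\pi ix}$. Divisors are positive, and repetitions are allowed in a sum of divisors. We put $\ell(0)=0$. Implied constants are absolute unless a subscript indicates otherwise.

\section{The Structure of the Representations}\label{s2}

\subsection{Some preliminary lemmata}\label{s2.1}

We use without comment the inequalities
$$\ell(\rho+\sigma)\le\ell(\rho)+\ell(\sigma),\qquad\ell(\rho/m)\le\ell(\rho),$$
valid for rationals $\rho,\sigma\ge0$ and positive integers $m$. The first lemma extends one half of the criterion in \cite[Lemma 2.2]{HV}.

\begin{lem}\label{lem2.1}
If a positive multiple of $u$ is a sum of $j$ divisors of $n$, then $\ell(u/n)\le j$.
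\end{lem}

\begin{proof}
If $uw=d_1+\cdots+d_j$, then $u/n$ is the sum of the reciprocals of the integers $wn/d_i$.
\end{proof}

\begin{lem}\label{lem2.2}
Every positive integer $n$ has a factorisation $n=n_1n_2$ with $n_1\le n_2$ and $\tau(n_i)\ge\frac12\tau(n)^{1/2}$ for $i=1,2$.
\end{lem}

\begin{proof}
Build up $n$ from $1$, one prime factor at a time. Each step at most doubles the number of divisors. So we meet a divisor $m$ with $\tau(n)^{1/2}\le\tau(m)\le2\tau(n)^{1/2}$. Since $\tau(n)\le\tau(m)\tau(n/m)$, the numbers $m$ and $n/m$ serve in some order.
\end{proof}

\begin{lem}\label{lem2.3}
Let $1\le a<n$. There are an integer $a'$ with $0\le a'\le a$ and a multiple $n'$ of $n$ with $n^2\le n'\le n^4$ such that
$$\ell(a/n)\le\ell(a'/n')+O(\log\log3n).$$
\end{lem}

\begin{proof}
Put $a_0=a$ and $n_0=n$. As long as $a_i>0$ and $n_i<n^2$, define
$$x_i=\lceil n_i/a_i\rceil,\qquad a_{i+1}=a_ix_i-n_i,\qquad n_{i+1}=n_ix_i.$$
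Then $0\le a_{i+1}<a_i$ and $n_{i+1}\le n_i^2$. The numbers $\rho_i=a_i/n_i$ satisfy
$$\rho_i=1/x_i+\rho_{i+1},\qquad\rho_{i+1}<\rho_i/x_i\le\rho_i^2.$$
As $x_0\ge2$, we have $\rho_1<1/2$, and so $\rho_i<2^{-2^{i-1}}$ for $i\ge1$. While the process continues we have $\rho_i>n^{-2}$, so it stops after $O(\log\log3n)$ steps. Take $(a',n')=(0,n^2)$ if the last $a_i$ is zero, and $(a',n')=(a_i,n_i)$ otherwise.
\end{proof}

\subsection{Sums of divisors}\label{s2.2}

The next lemma is what allows $\eps$ to be arbitrarily small in Theorem \ref{t1.2}. We construct a system of numeration in which both the digits and the place values are made from the prime factors of $n$.

\begin{lem}\label{lem2.4}
For each positive integer $b$ there are positive integers $J=J(b)$ and $T=T(b)$ such that, whenever $\tau(n)\ge T$, at least $\tau(n)^b$ positive integers are sums of at most $J$ divisors of $n$.
\end{lem}

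\begin{proof}
Put
$$h=4b,\qquad R=h^2,\qquad J=R^{8b},\qquad T=R^{4J}.$$
Write $n=n'n''$, where $n'$ is the product of the prime powers $p^\nu\|n$ with $\nu\ge R$. One of $\tau(n')$ and $\tau(n'')$ is at least $\tau(n)^{1/2}$.

Suppose first that $\tau(n')\ge\tau(n)^{1/2}$, and let
$$m=\prod_{p^\nu\|n'}p^{\lfloor\nu/h\rfloor}.$$
For $\nu\ge R$ we have $\lfloor\nu/h\rfloor+1\ge(\nu+1)/h\ge(\nu+1)^{1/2}$. Hence $\tau(m)\ge\tau(n)^{1/4}$. Consider the sums
$$d_1+d_2m+\cdots+d_hm^{h-1}\qquad(d_i\mid m).$$
Each term divides $m^h$, and so divides $n$. The divisors of $m$ are incongruent modulo $m$, so the sum determines $d_1,d_2,\ldots$ in turn. Thus we have $\tau(m)^h\ge\tau(n)^b$ distinct sums, each with $h\le J$ terms.

Now suppose that $\tau(n'')\ge\tau(n)^{1/2}$, and let $w$ be the number of distinct primes dividing $n''$. Then
$$R^w\ge\tau(n'')\ge\tau(n)^{1/2}\ge R^{2J}.$$
Hence $w\ge2J$, and $s=\lfloor w/(2J)\rfloor$ satisfies $s\ge w/(4J)$. Choose $2Js$ of these primes. Call the least $Js$ of them small and the others large. Arrange the large primes in $J$ groups of $s$, with products $m_1,\ldots,m_J$. Let $\mathcal D$ be the set of products of $s$ distinct small primes, so that
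$$|\mathcal D|=\binom{Js}{s}\ge J^s.$$
This time consider the sums
$$d_1+d_2m_1+d_3m_1m_2+\cdots+d_Jm_1\cdots m_{J-1}\qquad(d_i\in\mathcal D).$$
Each term is a product of distinct prime factors of $n$. Every member of $\mathcal D$ is less than every $m_i$, so once more the sum determines the $d_i$. The number of distinct sums is therefore at least
\[
J^{Js}\ge J^{w/4}=R^{2bw}\ge\tau(n)^b.\qedhere
\]
\end{proof}

\subsection{Reduction to small numerators}\label{s2.3}

The identity in (i) below, with $t=1$, is the classical device of Erd\H os \cite{Er}, and is ordinarily used with $L>n$. By leaving $t$ free we can take $L$ much smaller. Thue's lemma would do this at once if negative terms were allowed. The following version identifies the only obstruction to positivity.

\begin{lem}\label{lem2.5}
Let $a$, $n$ and $L$ be positive integers with $L\ge a$. Then at least one of the following holds.
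\begin{enumerate}[(i)]
\item There are integers $d,r,t$ with $0\le d,r\le L$ and $t\ge1$ such that
$$\frac an=\frac1t\cdot\frac dL+\frac1{nt}\cdot\frac rL.$$
\item There are integers $d,r$ with $1\le d,r<a$ such that $dn\equiv r\pmod{aL}$.
\end{enumerate}
Furthermore, for given $a$ and $n$, the ratio $r/d$ is the same in any two instances of (ii) whose values of $L$ have a common divisor at least $a$.
\end{lem}

\begin{proof}
The lattice
$$\Lambda=\{(x,y)\in\Z^2:xn+y\equiv0\pmod{aL}\}$$
has determinant $aL$. Any nonzero point $(x,y)$ of $\Lambda$ in $[0,L]^2$ gives (i), with $t=(xn+y)/(aL)$.

Let $v$ be a shortest nonzero vector of $\Lambda$ in the supremum norm, and let $\lambda$ be its norm. By Minkowski's theorem $\lambda\le\sqrt{aL}\le L$. If one of $\pm v$ has both coordinates non-negative, we have (i). So we may suppose that $v=(d,-r)$ with $d,r\ge1$. If $\lambda<a$, we have (ii).

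Suppose then that $\lambda\ge a$. Since $v$ belongs to a basis of $\Lambda$, there is a point $(x,y)\in\Lambda$ with
$$rx+dy=aL,$$
and we are free to add to it any multiple of $v$. If $\lambda=r$, arrange that $0\le y<r$. Then $y<L$ and $dy<\lambda^2\le aL$, whence $0<x\le aL/r\le L$. If $\lambda=d$, arrange that $0\le x<d$, and in the same way $0<y\le L$. In either case (i) holds.

For the last assertion, let $(d,r)$ and $(d',r')$ be the two pairs. Then $dr'\equiv dd'n\equiv d'r$ to a modulus which is at least $a^2$. Both $dr'$ and $d'r$ lie in $[1,a^2)$, so they are equal.
\end{proof}

An integer $n>a$ cannot satisfy (ii) for too many moduli. This gives the decomposition we need.

\begin{lem}\label{lem2.6}
There is an absolute constant $B_0$ with the following property. Let $1\le a<n$, and let $B\ge\max(B_0,6\log n)$ be an integer. Then $a/n$ is a sum of
$$O\Big(1+\frac{\log a}{\log B}\Big)$$
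fractions $u/v$, where $u,v$ are positive integers and $u\le B$.
\end{lem}

\begin{proof}
Let $j$ be the least positive integer with $(B/2)^j\ge a$, so that $j\ll1+\log a/\log B$. If $L=b_1\cdots b_i$ with integers $2\le b_\nu\le B$, then every $d/L$ with $0\le d<L$ has an expansion
$$\frac dL=\sum_{\nu=1}^i\frac{u_\nu}{b_1\cdots b_\nu}\qquad(0\le u_\nu<b_\nu),$$
while $L/L=1/1$. It is therefore enough to show that alternative (i) of Lemma \ref{lem2.5} holds either for $L=B^j$, or for $L=(Bq)^j$ with some prime $q\le B$. At most $4j$ fractions are then needed.

Assume that this is false. Then (ii) holds for $L=B^j$, with some pair $(d,r)$, and we have $0<dn-r<n^2$. By the prime number theorem, the product of the primes in $(B/2,B]$ exceeds $e^{B/3}\ge n^2$. So one of them, $q$ say, does not divide $dn-r$.

Alternative (ii) also holds for $L=(Bq)^j$, with some pair $(d',r')$, and $r'/d'=r/d$. Hence
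$$d'(dn-r)=d(d'n-r')\equiv0\pmod{q^j}.$$
Thus $q^j\mid d'$. This is impossible, since $0<d'<a\le q^j$.
\end{proof}

\section{The Analytic Ingredients}\label{s3}

We require Linnik's theorem in its quantitative form \cite[Corollary 18.8]{IK}. This states that there is an absolute constant $A_0$ such that
$$\psi(x;u,c)\gg\frac{x}{\phi(u)\sqrt u}$$
whenever $u$ is sufficiently large, $(c,u)=1$ and $x\ge u^{A_0}$. Together with the prime number theorem for the finitely many remaining moduli, it gives the following.

\begin{lem}[Linnik]\label{lem3.1}
There is an absolute constant $A_1$ such that, if $u\ge1$ and $Q\ge(2u)^{A_1}$, then at least $Q^{9/10}$ primes $q\le Q$ satisfy $q\equiv-1\pmod u$.
\end{lem}

The next two lemmata are forms of Gallagher's larger sieve \cite{Ga} and of a theorem of Hart and Iosevich \cite{HI}. We include their short proofs.

\begin{lem}\label{lem3.2}
Let $Q\ge16$, and let $\A$ be a set of at least $Q$ integers in $[1,X]$. Then there are at most $3Q^{3/4}\log X$ primes modulo which $\A$ occupies at most $Q^{3/4}$ residue classes.
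\end{lem}

\begin{proof}
Let $q$ be such a prime. By Cauchy's inequality, the number of ordered pairs of distinct members of $\A$ which are congruent modulo $q$ is at least
$$|\A|^2Q^{-3/4}-|\A|\ge\tfrac12|\A|^2Q^{-3/4}.$$
There are fewer than $|\A|^2$ pairs, and each arises from at most $\log X/\log2$ primes. As $2/\log2<3$, the lemma follows.
\end{proof}

\begin{lem}\label{lem3.3}
If $\A,\B\subseteq\F_q$ and $|\A||\B|>q^{3/2}$, then $\alpha_1\beta_1+\alpha_2\beta_2+1=0$ for some $\alpha_1,\alpha_2\in\A$ and $\beta_1,\beta_2\in\B$.
\end{lem}

\begin{proof}
For $x\in\F_q^2$, let $\nu(x)$ be the number of $y\in\B\times\B$ with $x\cdot y+1=0$. Then
$$\nu(x)-\frac{|\B|^2}q=\frac1q\sum_{t\ne0}\sum_{y\in\B\times\B}e\Big(\frac{t(x\cdot y+1)}q\Big),$$
and by orthogonality
$$\sum_{x\in\F_q^2}\Big(\nu(x)-\frac{|\B|^2}q\Big)^2=\sum_{y,y'\in\B\times\B}\ \sum_{\substack{t,t'\ne0\\ty=t'y'}}e\Big(\frac{t-t'}q\Big).$$
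The inner sum is $q-1$ or $1$ when $y=y'$, and is $0$ or $-1$ otherwise. So the right hand side is at most $q|\B|^2$. By Cauchy's inequality,
\[
\sum_{x\in\A\times\A}\nu(x)\ge\frac{|\A|^2|\B|^2}q-|\A||\B|\sqrt q>0.\qedhere
\]
\end{proof}

We now combine these three results. The passage from the numerator $u$ to a prime $q\equiv-1\pmod u$ is the one which underlies Vaughan's sieve \cite{Va}.

\begin{lem}\label{lem3.4}
Let $C_0=\max(A_1,20)$. Let $u$, $J$, $n_1$, $n_2$ be positive integers, and put $n=n_1n_2$ and
$$Q=\big(2u\log(3Jn)\big)^{C_0}.$$
Suppose that, for $i=1,2$, at least $Q$ positive integers are sums of at most $J$ divisors of $n_i$. Then
$$\ell(u/n)\le2J^2+2.$$
\end{lem}

\begin{proof}
Let $\A$ and $\B$ be the two sets of sums. Both lie in $[1,Jn]$. Since
$$Q^{3/20}\ge\big(2\log(3Jn)\big)^3>6\log(Jn),$$
we have $Q^{9/10}>6Q^{3/4}\log(Jn)$. By Lemmata \ref{lem3.1} and \ref{lem3.2} there is therefore a prime $q\le Q$, of the form $q=uM-1$, modulo which each of $\A$ and $\B$ occupies more than $Q^{3/4}\ge q^{3/4}$ classes.

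By Lemma \ref{lem3.3}, $q$ divides a number $\alpha_1\beta_1+\alpha_2\beta_2+1$ with $\alpha_i\in\A$ and $\beta_i\in\B$. On multiplying out, we see that this number is a sum of at most $2J^2+1$ divisors of $n$. So $\ell(q/n)\le2J^2+1$ by Lemma \ref{lem2.1}. Finally
\[
\frac un=\frac1{Mn}+\frac1M\cdot\frac qn.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t1.2}}\label{s4}
\noindent We begin with part (ii), for which we take $C=4C_0+1$. Since $n>a\ge3$, we have $a\log n>4$ and $2a\log3n\le(a\log n)^2$. Hence the factors given by Lemma \ref{lem2.2} satisfy
$$\tau(n_i)\ge\tfrac12(a\log n)^{2C_0+1/2}\ge(2a\log3n)^{C_0}.$$
Lemma \ref{lem3.4} with $u=a$ and $J=1$ now gives $\ell(a/n)\le4$.

For part (i) we first treat small numerators.

\begin{lem}\label{lem4.1}
For each $\eta>0$ there are numbers $K(\eta)$ and $T_1(\eta)$ such that $\ell(u/m)\le K(\eta)$ for all positive integers $u$ and $m$ with
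$$\tau(m)\ge\max\big(T_1(\eta),(u\log m)^\eta\big).$$
\end{lem}

\begin{proof}
Let $b=\lceil6C_0/\eta\rceil$, and let $J$ and $T$ be as in Lemma \ref{lem2.4}. If $T_1(\eta)$ is large enough, then Lemma \ref{lem2.2} gives $m=m_1m_2$ with $\tau(m_i)\ge\tau(m)^{1/3}\ge T$. Since $m\ge\tau(m)$, we may also suppose that $(\log m)^2\ge2\log(3Jm)$. By Lemma \ref{lem2.4}, the number of positive integers which are sums of at most $J$ divisors of $m_i$ is at least
$$\tau(m)^{b/3}\ge(u\log m)^{2C_0}\ge\big(2u\log(3Jm)\big)^{C_0}.$$
By Lemma \ref{lem3.4} we can take $K(\eta)=2J^2+2$.
\end{proof}

Now let $a<n$ and $\tau(n)\ge(\log n)^\eps$. We may suppose that $\eps\le1$. Since $\ell(a/n)\le a<n$, we may also suppose that $n$, and with it $\tau(n)$, is large in terms of $\eps$. By Lemma \ref{lem2.2} we can write $n=n_1n_2$ with $n_2\ge\sqrt n$ and $\tau(n_1)\ge\tau(n)^{1/3}$. Put
$$B=\lceil\tau(n)\log n\rceil,$$
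so that $B\ge\max(B_0,24\log n,\tau(n))$. For $1\le u\le B$ we have
$$u\log n_1\le2\tau(n)(\log n)^2\le\tau(n)^{4/\eps}\le\tau(n_1)^{12/\eps}.$$
Thus Lemma \ref{lem4.1} with $\eta=\eps/12$ gives
\begin{equation}\label{e4.1}
\ell(u/n_1)\ll_\eps1\qquad(1\le u\le B).
\end{equation}

Let $a'$ and $m$ be any integers with $0\le a'\le a<m\le n^4$. By Lemma \ref{lem2.6}, $a'/m$ is a sum of $O(1+\log a/\log\tau(n))$ fractions $u/v$ with $u\le B$. On dividing by $n_1$ and applying \eqref{e4.1} to each term, we obtain
\begin{equation}\label{e4.2}
\ell\Big(\frac{a'}{mn_1}\Big)\ll_\eps1+\frac{\log a}{\log\tau(n)}.
\end{equation}

If $a<n_2$, we take $a'=a$ and $m=n_2$, and we are done. Otherwise $a\ge\sqrt n$. In this case let $a'$ and $n'$ be as in Lemma \ref{lem2.3}, and put $m=n'/n_1$. Then $a<n\le m\le n^4$, so \eqref{e4.2} bounds $\ell(a'/n')$. The classical estimate $\log\tau(n)\ll\log n/\log\log n$ shows that the number of additional terms in Lemma \ref{lem2.3} is
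$$\ll\log\log n\ll\frac{\log a}{\log\tau(n)}.$$
This completes the proof of Theorem \ref{t1.2}.

\section{Proofs of Theorems \ref{t1.1} and \ref{t1.4}}\label{s5}

\subsection{Theorem \ref{t1.1} and Corollary \ref{c1.3}}

Both follow from the identity
\begin{equation}\label{e5.1}
\frac an=\frac a{n+h}+\frac{ah}{n(n+h)}\qquad(h\ge0).
\end{equation}
When $a<n$, each fraction on the right is less than $1$, and its denominator $D$, as written, satisfies $\tau(D)\ge\tau(n+h)$.

For Theorem \ref{t1.1}, put $y=a\log n$. Since $y>4$ and $\ell(a/n)\le a\le y$, we may suppose that $y$ is large. Let $P$ be the product of the first $\lceil\log y/\log2\rceil$ primes. Then
$$\tau(P)\ge y,\qquad\log P\ll\log y\log\log y.$$
Choose $h$ with $1\le h\le P$ and $P\mid n+h$. Each denominator $D$ on the right of \eqref{e5.1} satisfies
$$\log D\le2\log n+\log2P\le y^2\le\tau(D)^2.$$
Hence Theorem \ref{t1.2}(i) applies to both fractions with $\eps=1/2$, and
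$$\ell(a/n)\ll1+\frac{\log(aP)}{\log y}\ll\log\log y.$$

For Corollary \ref{c1.3} we may suppose that $n$ is large in terms of $A$. Choose $h$ with $0\le h\le(\log n)^A$ and $\tau(n+h)\ge(\log n)^\eps$. The numerators in \eqref{e5.1} are at most $(\log n)^{2A}$. The denominators satisfy $D\le n^3$ and
$$\tau(D)\ge(\log n)^\eps\ge(\log D)^{\eps/2}.$$
So Theorem \ref{t1.2}(i) gives $\ell(a/n)\ll_\eps A$.

\subsection{Theorem \ref{t1.4}}

By Theorem \ref{t1.1} there is an absolute constant $C_1$ such that
\begin{equation}\label{e5.2}
\ell(d/L)\le C_1\log\log Z\qquad(Z\ge3,\ 1\le L\le Z^3,\ 0\le d\le L).
\end{equation}
Put $c=1/(4C_1)$ and $Z=\lfloor\exp\exp(2ck)\rfloor$, and let $W$ be the least common multiple of $1,\ldots,Z$. If $C$ is large enough, then $Z\ge\max(a,2Y)$ and, by the prime number theorem, $W\ge Ze^{Z/2}$. We shall show that every $n\in\E_{a,k}$ satisfies
\begin{equation}\label{e5.3}
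n\equiv r\pmod W\quad\text{for some $r$ with }1\le r<a.
\end{equation}

Apply Lemma \ref{lem2.5} with $L=am$, for each $m\le aZ$. Here $L\le Z^3$. By \eqref{e5.2}, alternative (i) would give $\ell(a/n)\le2C_1\log\log Z\le k$. So (ii) holds for every $m$, and always with the same ratio. Let this ratio be $r/d$ in lowest terms, so that $1\le d,r<a$. Then for each $m\le aZ$ there is an integer $g_m$ with
$$1\le g_m<a,\qquad m\mid g_m(dn-r).$$

Given a prime power $p^j\le Z$, let $i\ge0$ be maximal with $p^i<a$, and take $m=p^{i+j}$. Since $p^{i+1}\nmid g_m$, we find that $p^j\mid dn-r$. Thus $W\mid dn-r$. As $d<a\le Z$, we have $d\mid W$, and so $d\mid r$. Hence $d=1$, which proves \eqref{e5.3}.

Each class in \eqref{e5.3} contains at most $N/W$ integers in $(a,N]$. Therefore
$$E_{a,k}(N)\le aN/W\le Ne^{-Z/2}\le Ne^{-Y}.$$
Finally, let $p>a$ be a prime factor of some $n\in\E_{a,k}$. Since $\ell(a/p)\ge\ell(a/n)$, we have $p\in\E_{a,k}$, and so $p\equiv r\pmod W$ with $1\le r<a$. Then $r\mid W$, so $r\mid p$, and thus $r=1$. This proves Theorem \ref{t1.4}.

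\medskip
We close with two remarks on the class $1\pmod W$. First, it cannot be removed by a polynomial identity with fewer than $a$ terms (compare Schinzel \cite{Sc}). For suppose that $a/X=\sum_{i\le k}1/F_i(X)$, where the polynomials $F_i$ have positive leading coefficients and take integer values on this class. The largest real zero of $F_1\cdots F_k$ is a pole of the sum, so it is $0$. Hence each $F_i(1)$ is a positive integer, and $a\le k$.

Secondly, the obstruction disappears in the problem studied by Webb \cite{We}, where the $x_i$ may be negative. For $n>a\ge3$, Minkowski's theorem gives integers $d,r$, not both zero, with $|d|,|r|\le a$ and $dn+r=a^2t$ for an integer $t$. Here $t\ne0$ because $n>a$. Thus $a/n=d/(at)+r/(ant)$, and $O(\log\log a)$ signed unit fractions suffice for every such $n$.

\begin{thebibliography}{99}

\bibitem{BD} T. F. Bloom and W. van Doorn, \emph{Optimal bounds for the length and number of unit fraction representations}, arXiv:2611.33241.

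\bibitem{El} C. Elsholtz, \emph{Sums of $k$ unit fractions}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3209--3227.

\bibitem{Er} P. Erd\H os, \emph{On a Diophantine equation} (Hungarian), Mat. Lapok \textbf{1} (1950), 192--210.

\bibitem{Ga} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{HI} D. Hart and A. Iosevich, \emph{Sums and products in finite fields: an integral geometric viewpoint}, Contemp. Math. \textbf{464} (2008), 129--135.

\bibitem{HV} J.-J. Huang and R. C. Vaughan, \emph{On the exceptional set for binary Egyptian fractions}, Bull. Lond. Math. Soc. \textbf{45} (2013), 861--874.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{OA} OpenAI, \emph{Short Egyptian fractions}, preprint (2026), github.com/openai/math.

\bibitem{PW} C. Pomerance and A. Weingartner, \emph{Exceptions to the Erd\H os--Straus--Schinzel conjecture}, arXiv:2511.16817.

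\bibitem{Sc} A. Schinzel, \emph{On sums of three unit fractions with polynomial denominators}, Funct. Approx. Comment. Math. \textbf{28} (2000), 187--194.

\bibitem{Si} W. Sierpi\'nski, \emph{Sur les d\'ecompositions de nombres rationnels en fractions primaires}, Mathesis \textbf{65} (1956), 16--32.

\bibitem{Tr} D. Trybushnyi, \emph{The exponent $3/4$ for the exceptional sets of the equations $K/n=1/x+1/y+1/z$}, arXiv:2611.14167.

\bibitem{Va} R. C. Vaughan, \emph{On a problem of Erd\H os, Straus and Schinzel}, Mathematika \textbf{17} (1970), 193--198.

\bibitem{Vo} M. D. Vose, \emph{Egyptian fractions}, Bull. London Math. Soc. \textbf{17} (1985), 21--24.

\bibitem{We} W. A. Webb, \emph{Expressing rationals as a sum of a small number of unit fractions}, \v Casopis P\v est. Mat. \textbf{105} (1980), 345--349.

\end{thebibliography}

\end{document}
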